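\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{a_{\min}}

\title{A short proof of the total variation approximation for multivariate
regularly varying random walks conditioned on ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet and Liu proved that a multidimensional regularly varying random walk,
conditioned to reach a distant union of half spaces, is close in total variation
to an explicit Markov chain whose steps mix an ordinary increment with a large
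jump. Their proof controls a second moment through a Lyapunov function. We give a
short proof that uses only the strong law of large numbers, the strong Markov
property and elementary regular variation. The two laws are compared directly on
the paths that follow the mean and then jump into the target. The one rare-event
estimate that is needed follows from a simple recursion, so the asymptotics of
the ruin probability are proved rather than assumed. The same estimates give the
conditional limit theorem for the time of ruin, the path before ruin and the
final jump.
\end{abstract}

\section{Introduction}

This paper concerns the law of a regularly varying random walk in $\R^d$ given
that it reaches a remote set $bA^*$, where $A^*$ is a finite union of half spaces
from which the walk drifts away. The main theorem of Blanchet and Liu
\cite[Theorem~1]{BL14} approximates this law in total variation, on the whole
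path space, by a Markov chain that is explicit in terms of the increment
distribution. Our purpose is to give a short and self-contained proof of that
theorem, for the same chain and under the same assumptions.

Conditional limit theorems given ruin were obtained in one dimension by Asmussen
and Kl\"uppelberg \cite{AK96}; see \cite{BL12} for one dimensional total
variation approximations. The asymptotics of the multidimensional ruin
probability are due to Hult, Lindskog, Mikosch and Samorodnitsky \cite{HLMS05},
who derive them from a functional large deviation principle; see also
\cite{HL06}. The approximating chain comes from the importance sampling
literature, in particular \cite{DLW07}.

The proof in \cite{BL14}, which is the only one we know, bounds the second moment
of a likelihood ratio by the Lyapunov method of \cite{BG08}. A Lyapunov function
is built by two mollifications, and its defining inequality is checked by a
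second order Taylor expansion, with separate estimates for finite and infinite
variance. Several intermediate conditional laws are then compared. The ruin
asymptotics of \cite{HLMS05,HL06} and the overshoot theorem of \cite{AK96} are
used as inputs.

We need none of these steps. A second moment is sensitive to unlikely paths, but
to bound a total variation distance it is enough to find a measure of mass close
to one that lies below both laws. We build it on the paths that stay near their
mean $k\eta$ for $k\le n$ and enter $bA^*$ at time $n+1$. The reason this works
is a cancellation. The chain is defined through an approximation $V_b(s)$ to the
ruin probability from $s$, and along the mean path its probability of forcing a
jump is about $-\frac{d}{dt}\log V_b(t\eta)$. Hence it forces no jump in the first
$n$ steps with probability about $V_b(n\eta)/V_b(0)$. Forcing a jump at the next
step multiplies the density by about $1/V_b(n\eta)$. The product is $1/V_b(0)$
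for every $n$, and this is about the density of the conditional law. To make the
last statement precise we need an upper bound on the ruin probability. We obtain
it from a recursion that relates level $b$ to level $\eps b$.

Several of the ingredients have earlier sources. Armend\'ariz and Loulakis
\cite{AL11} use a one-sided comparison on single-jump configurations to
approximate subexponential variables conditioned on their sum. The stopping time
in our recursion is a multidimensional form of the first passage over a tilted
level in Zachary's proof of Veraverbeke's theorem \cite{Z04}. Zachary sums over
all such passages with a bound on subexponential convolutions. We restart the
walk only once, splitting it as in the proof of Hoffmann-J{\o}rgensen's
inequality \cite{HJ74}. The sum over disjoint single-jump events is standard and
also appears in \cite{Z04}. Finally, the Riemann sum in (\ref{product}) below
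occurs in \cite[Proposition~4(i)]{BL14}, where it serves to identify the limiting
time of ruin. What we add is that this computation, together with the recursion,
already proves the total variation theorem. Our argument does not give the second
moment bound of \cite{BL14}, which is of separate interest for simulation and is
not part of the theorem.

Section~\ref{setup} gives the assumptions, the approximating chain and the
results. Section~\ref{TV} proves the total variation theorem, apart from a
routine lemma on a single increment, which is proved in the Appendix.
Section~\ref{CLT} derives the conditional central limit theorem as a by-product.

\section{Problem setup and main results}\label{setup}

\subsection{Problem setup}

Let $X,X_1,X_2,\dots$ be i.i.d.\ vectors in $\R^d$. Let $P$ be the law of the walk
$S_0=0$, $S_n=X_1+\dots+X_n$ on the $\sigma$-field $\mathcal F=\sigma(S_n:n\ge0)$.
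Write $|\cdot|$ for the Euclidean norm and $\bar F(b)=P(|X|>b)$.

The vector $X$ is regularly varying with index $\alpha$ if $\bar F$ is regularly
varying with index $-\alpha$ and there is a measure $\mu$ on $\R^d\setminus\{0\}$,
finite on sets bounded away from the origin, such that
\begin{equation}\label{RV}
P(X\in bB)/\bar F(b)\longrightarrow\mu(B)\qquad(b\to\infty)
\end{equation}
for every Borel set $B$ bounded away from the origin with $\mu(\partial B)=0$. In
that case $\mu(cB)=c^{-\alpha}\mu(B)$ for $c>0$, and
$\mu(|x|>c)=c^{-\alpha}$; see \cite[Chapter~6]{R07}.

Fix $v_1^*,\dots,v_m^*\in\R^d$ and $a_1^*,\dots,a_m^*>0$, and put
\[
r_b^*(x)=\max_{j\le m}\,(x^Tv_j^*-a_j^*b),\qquad A^*=\{r_1^*>0\},
\qquad\text{so that}\quad bA^*=\{r_b^*>0\}.
\]

\begin{assumption}\label{A1}
$X$ is regularly varying with index $\alpha>1$, and $EX=\eta=-(1,\dots,1)^T$.
\end{assumption}

\begin{assumption}\label{A2}
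$\eta^Tv_j^*=-1$ for all $j$, and $\mu(A^*)>0$.
\end{assumption}

These are the assumptions of \cite{BL14}, except that we do not require the law
of $X$ to be continuous. For a set $B$ let $T_B=\inf\{n\ge0:S_n\in B\}$. The
objects of interest are
\[
T=T_{bA^*},\qquad u(b)=P(T<\infty),\qquad P^*=P(\,\cdot\mid T<\infty).
\]

\subsection{The approximating chain and the main results}

The chain of \cite{BL14} has six parameters: $\theta,a\in(0,1]$,
$\delta,\delta_2\in[0,1)$ and $\beta,\gamma>0$.

\subsubsection{The enlarged target}

With $e_1,\dots,e_d$ the standard basis, define for $j\le m$ and $i\le d$
\[
(v_j,a_j)=(v_j^*,a_j^*),\quad
(v_{m+j},a_{m+j})=\Big(\frac{v_j^*+\delta\eta/|\eta|^2}{1-\delta},\,a_j^*\Big),\quad
(v_{2m+i},a_{2m+i})=(e_i,\beta).
\]
Then $\eta^Tv_j=-1$ for all $j\le 2m+d$. Put
\[
r_b(x)=\max_{j\le 2m+d}(x^Tv_j-a_jb),\qquad A=\{r_1>0\}\supset A^*,\qquad
\Gamma=\{y:y^T\eta\ge\gamma\}.
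\]
(It makes no difference below whether the last $d$ half spaces of $A$ are taken
open or closed.)

\subsubsection{The transition kernel}

From the state $s$, a forced jump lands in
\[
A_{b,a}(s)=\{s+x:\ x^Tv_j>a(a_jb-s^Tv_j)\text{ for some }j\}
=\{s+x:\ r_b(s+x/a)>0\}.
\]
Let
\[
q_b(s)=P\big(s+X\in A_{b,a}(s)\big),\qquad V_b(s)=E\,r_b(s+X)^+ .
\]
Both are positive and finite by Assumptions~\ref{A1} and~\ref{A2}. The function
$V_b$ is called $v_b$ in \cite{BL14}. The mixture probability and the kernel are
\begin{align}
p_b(s)&=\min\Big\{\frac{\theta q_b(s)}{V_b(s)},1\Big\}\,
I\big(r_b(s)\le-\delta_2b\big),\label{p}\\
\hat K(s,dy)&=\ell(s,y)\,P(s+X\in dy),\qquad
\ell(s,y)=1-p_b(s)+\frac{p_b(s)}{q_b(s)}\,I\big(y\in A_{b,a}(s)\big).\label{K}
\end{align}

\begin{definition}
$\hat P$ is the law on $\mathcal F$ of the process that starts at $0$, moves
according to $\hat K$ up to time $T_{bA}\wedge T_{b\Gamma}$, and afterwards has
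i.i.d.\ increments distributed as $X$.
\end{definition}

\subsubsection{Statement of the results}

Write $\|\hat P-P^*\|=\sup_{B\in\mathcal F}|\hat P(B)-P^*(B)|$.

\begin{theorem}\label{main}
For every $\eps>0$ there is $\lambda\in(0,1)$ with the following property. If
\[
\theta,a\in[1-\lambda,1],\qquad \delta,\delta_2\in[0,\lambda],\qquad
\beta,\gamma\ge1/\lambda,
\]
then there is $b_0$ such that $\|\hat P-P^*\|\le\eps$ for all $b\ge b_0$.
\end{theorem}

This contains \cite[Theorem~1]{BL14}. It also shows that the six parameters can
be chosen independently of one another, and that the values $\theta=a=1$ and
$\delta=\delta_2=0$ are allowed.

The proof and the second result involve the functions
\[
\kappa(t)=\mu(r_1>t),\quad W(t)=\int_t^\infty\kappa(z)\,dz,\qquad
\kappa^*(t)=\mu(r_1^*>t),\quad W^*(t)=\int_t^\infty\kappa^*(z)\,dz .
\]
Let $(Z^*,Y^*)$ have the law $I(0<t<r_1^*(y))\,dt\,\mu(dy)/W^*(0)$. Thus
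\[
P(Z^*>t)=\frac{W^*(t)}{W^*(0)}=\exp\Big(-\int_0^t\frac{\kappa^*(z)}{W^*(z)}\,dz\Big),
\]
and given $Z^*=t$ the law of $Y^*$ is $\mu(\,\cdot\mid r_1^*>t)$.

\begin{theorem}\label{clt}
Let $\alpha>2$ and $\xi_n(z)=(S_{\lfloor zn\rfloor}-zn\eta)/\sqrt n$ for
$0\le z<1$. Under $P^*$, as $b\to\infty$,
\[
(T/b,\ \xi_T,\ X_T/b)\Rightarrow(Z^*,\ C\mathbb B,\ Y^*)
\quad\text{in }\R\times D[0,1)\times\R^d,
\]
where $CC^T=\operatorname{Var}(X)$ and $\mathbb B$ is a standard Brownian motion
in $\R^d$ independent of $(Z^*,Y^*)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~2]{BL14}, up to a correction of the normalization. The
limit $C\mathbb B(zZ^*)$ displayed there corresponds, by Brownian scaling, to
dividing the centered path by $\sqrt b$ instead of $\sqrt T$.
\end{remark}

\section{Total variation approximation by comparison of densities}\label{TV}

The proof of Theorem~\ref{main} has two parts. Lemma~\ref{upper} bounds $u(b)$
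from above, and hence bounds the density of $P^*$ from below.
Proposition~\ref{bound} does the same for the density of $\hat P$ on paths with a
single large jump, and compares the two.

Put $h(b)=b\bar F(b)$, $L=\max_j|v_j|$ and $\amin=\min_ja_j$. We use the following
immediate properties of $r_b$, all of which are shared by $r_b^*\le r_b$:
\begin{equation}\label{r}
\begin{gathered}
r_b(x)=b\,r_1(x/b),\qquad r_b(x+t\eta)=r_b(x)-t,\\
|r_b(x)-r_b(y)|\le L|x-y|,\qquad r_b(0)\le-\amin b .
\end{gathered}
\end{equation}
The first lemma concerns one increment only. It is proved in the Appendix.

\begin{lemma}\label{one}
{\rm(i)} The functions $\kappa$ and $W$ are finite, positive and continuous on
$[0,\infty)$. Let $M>0$, $a\in(0,1]$ and $\eps_b\to0$. As $b\to\infty$, uniformly
over $0\le t\le M$ and $|s-tb\eta|\le\eps_bb$,
\[
\frac{P(r_b(s+X/a)>0)}{\bar F(b)}=a^{-\alpha}\kappa(t)+o(1),\qquad
\frac{E\,r_b(s+X)^+}{h(b)}=W(t)+o(1).
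\]
The same statements hold for $r_b^*$, $\kappa^*$ and $W^*$.

{\rm(ii)} For each $t\ge0$, $W(t)\to W^*(t)$ as $(\delta,\beta)\to(0,\infty)$.
\end{lemma}

\subsection{An upper bound for the ruin probability}

\begin{lemma}\label{upper}
$\displaystyle\limsup_{b\to\infty}u(b)/h(b)\le W^*(0)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/2)$, put $c=1-2\eps$, and let
\[
\tau=\inf\{n\ge0:\ r^*_{\eps b}(S_n)>-(1-\eps)n\}.
\]
Then $1\le\tau\le T$, because $r^*_{\eps b}(0)<0$ and $r^*_{\eps b}\ge r^*_b$. By
the strong law, $\sup_n\{S_n^Tv_j^*+(1-\eps)n\}$ is a.s.\ finite for each $j$.
Hence $P(\tau<\infty)\to0$ as $b\to\infty$.

Suppose that $T<\infty$ and $\tau=n+1$. Since a maximum of sums is at most the sum
of the maxima,
\[
0<r_b^*(S_T)\le r^*_{\eps b}(S_n)+r^*_{cb}(X_{n+1})+r^*_{\eps b}(S_T-S_\tau).
\]
The first term on the right is at most $-(1-\eps)n$. So either
$r^*_{cb}(X_{n+1})>(1-\eps)n$, or the walk $(S_{\tau+k}-S_\tau)_{k\ge0}$ reaches
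$\eps bA^*$. By the strong Markov property,
\begin{equation}\label{rec}
u(b)\le\sum_{n\ge0}P\big(r^*_{cb}(X)>(1-\eps)n\big)+P(\tau<\infty)\,u(\eps b).
\end{equation}
The sum is at most $P(r^*_{cb}(X)>0)+E\,r^*_{cb}(X)^+/(1-\eps)$. By
Lemma~\ref{one}(i) with $s=0$ and $t=0$, this equals $(K+o(1))h(b)$, where
$K=c^{1-\alpha}W^*(0)/(1-\eps)$. Since $h(\eps b)/h(b)\to\eps^{1-\alpha}$, the
function $f=u/h$ satisfies
\begin{equation}\label{rec2}
f(b)\le K+o(1)+o(1)f(\eps b).
\end{equation}
In particular there is $b_1>0$ such that $f(b)\le K+1+f(\eps b)/2$ for $b\ge b_1$.
Choose $K'\ge2K+2$ with $f\le K'$ on $[\eps b_1,b_1]$, which is possible because
$f\le1/h$. By induction on $k$, we have $f\le K'$ on $[\eps b_1,\eps^{-k}b_1]$ for
all $k\ge0$. Now (\ref{rec2}) gives $\limsup f(b)\le K$. Let $\eps\to0$.
\end{proof}

\subsection{Paths with a single large jump}

Fix $M>0$. By the strong law, $b^{-1}\max_{k\le Mb}|S_k-k\eta|\to0$ a.s. We can
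therefore choose $\eps_b\to0$ so that the events
\[
H_n=\{|S_k-k\eta|\le\eps_bb\ \text{ for all }k\le n\}
\]
satisfy $P(H_n)\to1$ uniformly in $n\le Mb$. Define
\[
G_n=H_n\cap\{S_{n+1}\in bA^*\},\qquad 0\le n\le Mb .
\]
In this subsection every $o(1)$ is uniform over $0\le k\le n\le Mb$ and over the
paths in $H_n$. By (\ref{r}) and $|\eta|^2=d$, on $H_n$ we have for $k\le n$
\begin{equation}\label{tube}
r_b(S_k)\le-(\amin-o(1))b,\qquad S_k^T\eta\le(Md+o(1))b .
\end{equation}
So for large $b$ we have $T=T_{bA}=n+1$ on $G_n$, and the $G_n$ are disjoint.
Conditioning on $S_1,\dots,S_n$ and using Lemma~\ref{one}(i), we get
\begin{equation}\label{G}
P(G_n)=\big(\kappa^*(n/b)+o(1)\big)\bar F(b).
\end{equation}

\begin{proposition}\label{bound}
Fix the six parameters, with $\delta_2<\amin$, and put
\[
\rho=\theta a^{-\alpha},\qquad g(t)=\frac{\theta}{W(t)}\Big(\frac{W(t)}{W(0)}\Big)^{\rho}.
\]
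Then
\begin{equation}\label{explicit}
\limsup_{b\to\infty}\|\hat P-P^*\|\le
1-\int_0^{\gamma/d}\kappa^*(t)\min\Big\{g(t),\frac1{W^*(0)}\Big\}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Take $M<\gamma/d$ and $b$ large. By (\ref{tube}), $T_{bA}\wedge T_{b\Gamma}=n+1$ on
$G_n$. The increments after that time have the same law under $\hat P$ as under
$P$. Hence, for every $B\in\mathcal F$,
\[
\hat P(B\cap G_n)=E[\Lambda_n;B\cap G_n],\qquad
\Lambda_n=\prod_{k=0}^{n}\ell(S_k,S_{k+1}).
\]

We bound $\Lambda_n$ from below on $G_n$. For $k\le n$, the indicator in (\ref{p})
equals one at $S_k$ by (\ref{tube}), and $q_b(S_k)/V_b(S_k)=O(1/b)$ by
Lemma~\ref{one}(i). So, by the same lemma,
\[
p_b(S_k)=\frac{\theta q_b(S_k)}{V_b(S_k)}
=\frac1b\Big(\rho\,\frac{\kappa(k/b)}{W(k/b)}+o(1)\Big).
\]
Taking logarithms gives a Riemann sum. Since $W'=-\kappa$,
\begin{equation}\label{product}
\prod_{k<n}\big(1-p_b(S_k)\big)
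=\exp\Big(-\rho\int_0^{n/b}\frac{\kappa(t)}{W(t)}\,dt+o(1)\Big)
=\Big(\frac{W(n/b)}{W(0)}\Big)^{\rho}+o(1).
\end{equation}
For $k<n$ we use $\ell(S_k,S_{k+1})\ge1-p_b(S_k)$. For the last step, note that
$bA^*\subset bA\subset A_{b,a}(S_n)$, because $a\le1$ and $a_jb-S_n^Tv_j>0$ for all
$j$. Thus $\ell(S_n,S_{n+1})\ge p_b(S_n)/q_b(S_n)=\theta/V_b(S_n)$. By
(\ref{product}) and Lemma~\ref{one}(i),
\begin{equation}\label{density}
\Lambda_n\ge\frac{g(n/b)-o(1)}{h(b)}\qquad\text{on }G_n .
\end{equation}

On $G_n$ the density of $P^*$ with respect to $P$ is $1/u(b)$. As the $G_n$ are
disjoint, the measure
\[
\nu(B)=\sum_{0\le n\le Mb}E\big[\min\{\Lambda_n,1/u(b)\};B\cap G_n\big]
\]
lies below both $\hat P$ and $P^*$. Write $|\nu|$ for its total mass. For every
$B\in\mathcal F$ we have $\hat P(B)-P^*(B)\le(\hat P-\nu)(B)\le1-|\nu|$, and
likewise with $\hat P$ and $P^*$ exchanged. So $\|\hat P-P^*\|\le1-|\nu|$. By
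(\ref{G}), (\ref{density}) and Lemma~\ref{upper},
\[
|\nu|\ge\frac1b\sum_{0\le n\le Mb}\kappa^*(n/b)
\min\Big\{g(n/b),\frac1{W^*(0)}\Big\}-o(1).
\]
This is a Riemann sum for the integral in (\ref{explicit}) taken over $[0,M]$. Let
$b\to\infty$ and then $M\uparrow\gamma/d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\theta,a,\delta,\delta_2,\beta,\gamma)\to(1,1,0,0,\infty,\infty)$ along any
sequence. Eventually $\delta_2<\amin$, so Proposition~\ref{bound} applies. We have
$\rho\to1$, and Lemma~\ref{one}(ii) gives $g(t)\to1/W^*(0)$ for every $t$. By
dominated convergence, the integral in (\ref{explicit}) tends to
$\int_0^\infty\kappa^*(t)\,dt/W^*(0)=1$. Since the sequence was arbitrary, there is
$\lambda$ such that the right-hand side of (\ref{explicit}) is less than $\eps$
throughout the range of parameters in the theorem. \qed

\section{A conditional central limit theorem}\label{CLT}

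We now prove Theorem~\ref{clt}, using the events $G_n$ and not the chain. Summing
(\ref{G}) gives $P(\bigcup_nG_n)\sim h(b)\int_0^M\kappa^*(t)\,dt$ for every $M$.
Together with Lemma~\ref{upper}, this recovers the ruin asymptotics of
\cite{HLMS05,HL06} and shows that the $G_n$ carry almost all the mass of $P^*$:
\begin{equation}\label{ruin}
u(b)\sim W^*(0)h(b),\qquad
\lim_{b\to\infty}P^*\Big(\bigcup_{n\le Mb}G_n\Big)=1-\frac{W^*(M)}{W^*(0)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $\phi$ and $\psi$ be bounded Lipschitz functions on $D[0,1)$ and
$\R\times\R^d$, respectively. Products of such functions determine weak
convergence. Fix $t\in(0,M)$ and let $n=\lfloor tb\rfloor$. On $H_n$, by (\ref{r}),
the set $\{y:S_n+by\in bA^*\}$ lies between $\{r_1^*>t+o(1)\}$ and
$\{r_1^*>t-o(1)\}$. Hence (\ref{RV}) and the continuity of $\kappa^*$ give,
uniformly on $H_n$,
\[
\frac{1}{\bar F(b)}E\Big[\psi\Big(\frac{n+1}b,\frac{X_{n+1}}b\Big);S_{n+1}\in bA^*
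\Bigm| S_1,\dots,S_n\Big]\longrightarrow
\Psi(t):=\int_{\{r_1^*>t\}}\psi(t,y)\,\mu(dy).
\]
The path $\xi_{n+1}$ depends only on $S_1,\dots,S_n$, and
$E[\phi(\xi_{n+1});H_n]\to E\phi(C\mathbb B)$ by Donsker's theorem. Since $T=n+1$
on $G_n$,
\[
E\big[\phi(\xi_T)\psi(T/b,X_T/b);G_{\lfloor tb\rfloor}\big]/\bar F(b)
\longrightarrow E\phi(C\mathbb B)\,\Psi(t).
\]
By (\ref{G}) the left-hand side is bounded uniformly in $t$. Integrating over
$t\in(0,M)$ and using (\ref{ruin}), we obtain
\[
E^*\Big[\phi(\xi_T)\psi(T/b,X_T/b);\bigcup_{n\le Mb}G_n\Big]\longrightarrow
E\phi(C\mathbb B)\,\frac1{W^*(0)}\int_0^M\Psi(t)\,dt .
\]
As $M\to\infty$ the limit tends to $E\phi(C\mathbb B)\,E\psi(Z^*,Y^*)$, and the
limiting mass outside $\bigcup_nG_n$ tends to zero by (\ref{ruin}).
\end{proof}

\begin{remark}
For any $\alpha>1$, the same proof with the law of large numbers in place of
Donsker's theorem gives
$(T/b,S_{\lfloor zT\rfloor}/T,X_T/b)\Rightarrow(Z^*,z\eta,Y^*)$, as in
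\cite[Remark~4]{BL14}.
\end{remark}

\section*{Appendix: Estimates for a single increment}

Besides (\ref{RV}) we use Potter's bound \cite[Theorem~1.5.6]{BGT87}: if
$\alpha'<\alpha$ and $x_0>0$, there is $c_0$ such that
$\bar F(bx)\le c_0x^{-\alpha'}\bar F(b)$ for all $x\ge x_0$ and all large $b$.

\begin{proof}[Proof of Lemma \ref{one}]
(i) We treat $r_b$; the proof for $r_b^*$ is identical. A hyperplane that misses
the origin is $\mu$-null. Indeed, its dilates by the factors in $[1,2]$ are
disjoint, have comparable masses, and lie in a set of finite mass. For $t>-\amin$,
the set $\{r_1>t\}$ is bounded away from the origin, and $\{r_1=t\}$ lies in
finitely many such hyperplanes. So $\kappa$ is finite and continuous on
$(-\amin,\infty)$, and there (\ref{RV}) gives
\begin{equation}\label{tail}
P\big(r_1(X/(ab))>t\big)/\bar F(b)\longrightarrow a^{-\alpha}\kappa(t).
\end{equation}
Since $\mu(A^*)>0$, one of the half spaces forming $A^*$ has positive mass. So do
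all its dilates, and therefore $\kappa>0$. By (\ref{r}),
$\kappa(t)\le L^\alpha(\amin+t)^{-\alpha}$, so $W$ is finite.

By compactness and continuity, uniformity follows once the two limits are proved
along any sequence with $b\to\infty$ and $s/b\to t\eta$, where $t\in[0,M]$. By
(\ref{r}), $r_b(s+X/a)/b$ differs from $r_1(X/(ab))-t$ by at most
$L|s/b-t\eta|\to0$. Hence (\ref{tail}) and the continuity of $\kappa$ give
\[
P\big(r_b(s+X/a)>zb\big)/\bar F(b)\longrightarrow a^{-\alpha}\kappa(t+z),\qquad z\ge0 .
\]
The case $z=0$ is the first limit. For the second, take $a=1$ and integrate over
$z\ge0$. This is justified by dominated convergence. For large $b$ we have
$r_b(s+X)\le L|X|-\amin b/2$, so the integrand is at most
$\bar F(b(z+\amin/2)/L)/\bar F(b)$. Potter's bound with $\alpha'\in(1,\alpha)$
dominates this by an integrable function of $z$.

(ii) We have $W(t)=\int(r_1-t)^+\,d\mu$ and $W^*(t)=\int(r_1^*-t)^+\,d\mu$, and
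$r_1\to r_1^*$ pointwise as $(\delta,\beta)\to(0,\infty)$. For $\delta\le1/2$ and
$\beta\ge1$, the constant $L$ stays bounded and $\amin$ stays bounded away from
zero. So $(r_1(x)-t)^+\le(c_1|x|-c_2)^+$ with fixed $c_1,c_2>0$. This bound is
$\mu$-integrable because $\alpha>1$, and dominated convergence applies.
\end{proof}

\end{document}
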